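# A short proof of the Iarrobino–Khatami bound for commuting nilpotent matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a nilpotent matrix of Jordan type $P$ over an infinite field, and let $Q(P)$ be the Jordan type of a generic nilpotent matrix commuting with $B$. A. Iarrobino and L. Khatami proved that $Q(P)$ dominates an explicit partition $\lambda_U(\mathcal D_P)$, and that a sparse matrix of a prescribed form already satisfies this bound. We give a short proof of both statements in every characteristic. It uses the Smith normal form and one induction on families of disjoint paths.

**Keywords:** Jordan type, nilpotent commutator, $U$-chain, disjoint paths.

**Acknowledgment.** Reading a Jordan type from minors of the characteristic matrix, expanded over disjoint paths, is the method of E. R. Gansner and M. Saks [Gans, Sa]; see also [BrFo]. P. Oblak brought their theorem into this subject and introduced the simple $U$-chains [Obl]. The digraph and the sparse matrices used here come from [Obl, BIK, IK]. From [IK] we also take two ideas: to look for a monomial that occurs only once in a determinant, and to argue by removing the outer chain.

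## 1. Introduction

Throughout, $\mathsf k$ is an infinite field and $B$ is a nilpotent $n\times n$ matrix over $\mathsf k$ with Jordan blocks of sizes $P=(p_1\ge\dots\ge p_t)$. We write $P_A$ for the Jordan type of a nilpotent matrix $A$. Partitions of $n$ are compared by dominance: $Q\ge Q'$ means that $q_1+\dots+q_s\ge q'_1+\dots+q'_s$ for all $s$.

The variety $\mathcal N_B$ of nilpotent matrices commuting with $B$ is irreducible [Bas1, Lemma 2.3]. Hence the ranks of all powers of $A\in\mathcal N_B$ are simultaneously maximal on a dense open subset. The Jordan type on that subset is denoted $Q(P)$, and it satisfies

$$Q(P)\ge P_A\qquad\text{for all }A\in\mathcal N_B.\tag{1.1}$$

P. Oblak found the largest part of $Q(P)$ [Obl] and conjectured a recursive rule for the other parts. L. Khatami showed that this rule produces a partition $\lambda_U(\mathcal D_P)$ whose partial sums are the maximum sizes of certain subsets, the $s$-$U$-chains, of a poset $\mathcal D_P$ [Kha].

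### 1.1. The bound and the plan of proof.

We reprove the main theorem of [IK]. The terms in it are defined in Definitions 2.3 and 2.4.

**Theorem 3.4** ([IK, Theorem 3.9]). *Let $\mathsf k$ be an infinite field. There is an adequate matrix $A\in\mathcal U_B$ over $\mathsf k$ with $P_A\ge\lambda_U(\mathcal D_P)$. Consequently $Q(P)\ge\lambda_U(\mathcal D_P)$.*

Suppose that a minor of $xI+A$ of size $n-s$ has a nonzero term of degree $n-m$ in $x$. Then the $s$ largest Jordan blocks of $A$ have total size at least $m$ (Lemma 3.1). The minor we choose is a signed sum over families of $s$ disjoint paths in a labelled digraph (Lemma 2.7). Since $A$ commutes with $B$, labels are repeated, so we must rule out cancellation.

This takes one observation. Along its lowest levels, the outer path of a $U$-chain uses *every* edge carrying the labels that it meets there. Any family of disjoint paths with the same monomial must use these edges too, and this forces the whole outer path. We remove that path and repeat (Proposition 3.2).

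### 1.2. What other proofs are known?

The proof in [IK] uses a determinant whose entries come from the powers of $A$. A term of that determinant involves one path to each vertex of the $U$-chain, and these paths overlap. Uniqueness of the distinguished monomial is then obtained by comparing bounds on the exponents of different variables [IK, Proposition 3.5, Theorem 3.7]. What is new here is the change of determinant, together with the observation above. In a family of disjoint paths no edge is used twice, and the exponent estimates are not needed.

Oblak's conjecture has since been proved in full, in two ways.

- R. Basili [Bas2] develops a reduction procedure for triangular matrices of rational functions. She uses it to show that the generic type depends only on which entries vanish in a maximal nilpotent subalgebra of the centralizer, and then derives the recursion.
- J. Irving, T. Košir and M. Mastnak [IKM] compute $Q(P)$ from the Burge correspondence and Shayman's description of invariant subspaces, and then compare the answer with Oblak's recursion. The survey [Koš] reviews this approach.

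Combined with Khatami's theorem, either result gives $Q(P)=\lambda_U(\mathcal D_P)$. We treat only the lower bound, and use no result from these papers or from [IK, Kha]. Apart from (1.1), we need only textbook linear algebra.

## 2. The digraph $\Gamma_P$ and its $U$-chains.

### 2.1. The digraph $\Gamma_P$ and adequate matrices.

Let $n_\ell$ be the multiplicity of $\ell$ in $P$, let $S_P=\{\ell: n_\ell>0\}$, and put $p=p_1$. If $\ell\in S_P$ is not the least element of $S_P$, let $\ell^-$ be the next smaller one. Choose a Jordan basis

$$(u,\ell,k),\qquad \ell\in S_P,\quad 1\le u\le \ell,\quad 1\le k\le n_\ell,$$

with $B(u,\ell,k)=(u+1,\ell,k)$ for $u<\ell$ and $B(\ell,\ell,k)=0$. We call $\ell$ the *level* of $(u,\ell,k)$.

**Definition 2.1.** The digraph $\Gamma_P$ has these $n$ basis vectors as vertices, and the following labelled edges.

| label | edges with this label | range |
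|---|---|---|
| $e_{\ell,k}$, for $k<n_\ell$ | $(u,\ell,k)\to(u,\ell,k+1)$ | $1\le u\le\ell$ |
| $\beta_\ell$, for $\ell>p_t$ | $(u,\ell,n_\ell)\to(u,\ell^-,1)$ | $1\le u\le\ell^-$ |
| $\alpha_\ell$, for $\ell>p_t$ | $(u,\ell^-,n_{\ell^-})\to(u+\ell-\ell^-,\ell,1)$ | $1\le u\le\ell^-$ |
| $w_\ell$ | $(u,\ell,n_\ell)\to(u+1,\ell,1)$ | $1\le u<\ell$ |

We regard the labels as indeterminates over $\mathsf k$. The matrix $A_\Gamma$ has the label of $v\to v'$ in column $v$ and row $v'$, and has zero where there is no edge.

The pair $(2u-\ell,\,k)$ increases lexicographically along every edge, so $\Gamma_P$ is acyclic. Its vertices, ordered by reachability, form the poset $\mathcal D_P$.

As in [IK], $\mathcal U_B$ consists of the $A\in\mathcal N_B$ for which $A(1,\ell,k)$ has coefficient zero on $(1,\ell,k')$ whenever $k'\le k$.

**Lemma 2.2.** *Every matrix $A$ obtained from $A_\Gamma$ by giving the labels values in $\mathsf k$ lies in $\mathcal U_B$.*

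*Proof.* Identify each Jordan block of size $\ell$ with $\mathsf k[y]/(y^\ell)$, where $y$ acts as $B$. The edges with a given label define a map from one block to a block. In the order of the table, these maps are the identity, the projection, multiplication by $y^{\ell-\ell^-}$, and multiplication by $y$. All are $\mathsf k[y]$-linear, so $A$ commutes with $B$. It is nilpotent because $\Gamma_P$ is acyclic. Finally, an edge $(1,\ell,k)\to(1,\ell,k')$ exists only for $k'=k+1$. ∎

**Definition 2.3.** Split $S_P$ into maximal runs of consecutive integers, and let $S_P''$ be the set of least elements of the runs of odd length. A matrix as in Lemma 2.2 is *adequate* if $w_\ell$ has the value $0$ for $\ell\notin S_P''$, and every other label has a nonzero value.

### 2.2. The $U$-chains.

**Definition 2.4.** A subset $\mathfrak A\subset S_P$ is *admissible* if it contains no two consecutive integers. Put $h_{\mathfrak A}(\ell)=\#\{a\in\mathfrak A: a<\ell\}$. If $\mathfrak A$ is admissible with $s$ elements, the *$s$-$U$-chain* $U_{\mathfrak A}$ is the set of vertices $(u,\ell,k)$ such that

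$$\ell\in\mathfrak A,\quad\text{or}\quad \ell+1\in\mathfrak A,\quad\text{or}\quad u\le h_{\mathfrak A}(\ell),\quad\text{or}\quad u>\ell-h_{\mathfrak A}(\ell).\tag{2.1}$$

Let $r_P$ be the largest size of an admissible set. For $0\le s\le r_P$ let $u_s$ be the largest size of an $s$-$U$-chain, and set

$$\lambda_U(\mathcal D_P)=(u_1-u_0,\ u_2-u_1,\ \dots,\ u_{r_P}-u_{r_P-1}).$$

Here $u_0=0$. Choosing elements of $S_P$ greedily from the top gives an admissible set of size $r_P$ whose $U$-chain contains every vertex, so $u_{r_P}=n$. Thus a partition $(q_1,q_2,\dots)$ of $n$ dominates $\lambda_U(\mathcal D_P)$ exactly when

$$q_1+\dots+q_s\ge u_s\qquad\text{for }1\le s\le r_P.\tag{2.2}$$

The next lemma is needed only to make the matrix in Theorem 3.4 adequate.

**Lemma 2.5.** *For $1\le s\le r_P$ there is an admissible set $\mathfrak A$ with $s$ elements and $|U_{\mathfrak A}|=u_s$, such that every $a\in\mathfrak A$ with $a-1\notin S_P$ lies in $S_P''$.*

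*Proof.* Among the admissible $s$-element sets with $|U_{\mathfrak A}|=u_s$, take one with the largest sum. Let $a\in\mathfrak A$ with $a-1\notin S_P$. Take the largest $c=a+2m$, $m\ge0$, such that $a,a+2,\dots,c\in\mathfrak A$ and all the integers from $a$ to $c$ lie in $S_P$.

Suppose that $c+1\in S_P$. Then $c+2\notin\mathfrak A$ by the choice of $c$. So adding $1$ to each of $a,a+2,\dots,c$ gives an admissible set $\mathfrak B$ with a larger sum. The set $U_{\mathfrak B}$ contains all of the levels $a,\dots,c+1$. It agrees with $U_{\mathfrak A}$ on the other levels, because there is no level $a-1$. Hence $U_{\mathfrak B}\supset U_{\mathfrak A}$, contradicting the choice of $\mathfrak A$.

Therefore $c+1\notin S_P$, and $a,\dots,c$ is a maximal run of length $2m+1$. ∎

### 2.3. Linkages and the minor $\Delta_s$.

Fix $s$ with $0\le s\le r_P$, and note that $p\ge 2s-1$.

**Definition 2.6.** The *sources* and the *sinks* are, respectively, the vertices

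$$v_j=(j,p,1)\qquad\text{and}\qquad v_j^*=(p+1-j,\,p,\,n_p),\qquad 1\le j\le s.$$

An *$s$-linkage* $F$ is a family of $s$ vertex-disjoint directed paths in $\Gamma_P$, each from a source to a sink. A path may be a single vertex. We write $|F|$ for the number of vertices of $F$, and $\mu_F$ for the product of the labels of its edges.

Let $\Delta_s$ be the minor of $xI+A_\Gamma$ obtained by deleting the rows of the sources and the columns of the sinks.

**Lemma 2.7.** *We have $\Delta_s=\sum_F\pm\,\mu_F\,x^{\,n-|F|}$, where $F$ runs over the $s$-linkages.*

*Proof.* The nonzero terms of the determinant correspond to bijections $\phi$ from the non-sinks to the non-sources such that, for each $v$, either $\phi(v)=v$ or $v\to\phi(v)$ is an edge. Each fixed vertex contributes a factor $x$.

Consider the other vertices, which include all sources and sinks, with the edges $v\to\phi(v)$. Each has one outgoing edge, except that a sink has none. Each has one incoming edge, except that a source has none. Since $\Gamma_P$ is acyclic, they form an $s$-linkage $F$, and the term is $\pm\mu_Fx^{n-|F|}$. Conversely, each $s$-linkage comes from exactly one $\phi$, which follows its edges and fixes all the vertices outside it. ∎

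**Example 2.8.** For $P=(4,2,1)$ there are five $1$-linkages and three $2$-linkages, and

$$\begin{aligned}
\pm\Delta_1&=\beta_4\beta_2\alpha_2\alpha_4\,x^2-(w_4^3+2w_4\beta_4\alpha_4+w_2\beta_4\alpha_4)\,x^3,\\
\pm\Delta_2&=\beta_4\beta_2\alpha_2\alpha_4w_4+(\pm\, w_2w_4\beta_4\alpha_4\pm\beta_4^2\alpha_4^2)\,x.
\end{aligned}$$

The coefficient $2$ shows that different linkages can have the same monomial. The lowest terms come from $U_{\{2\}}$ and $U_{\{2,4\}}$, which have $5$ and $7$ vertices.

## 3. Proof of the lower bound for $Q(P)$.

We begin with a standard fact.

**Lemma 3.1.** *Let $A$ be a nilpotent $n\times n$ matrix over a field, with Jordan type $(q_1\ge\dots\ge q_n)$, padded with zeros. Then every minor of $xI+A$ of size $n-s$ is divisible by $x^{\,n-(q_1+\dots+q_s)}$.*

*Proof.* The matrices $A$ and $-A$ have the same Jordan type. So the Smith normal form gives $xI+A=SDT$, where $S$ and $T$ are polynomial matrices and $D=\operatorname{diag}(x^{q_n},\dots,x^{q_1})$. Every minor of $D$ of size $n-s$ is divisible by $x^{q_{s+1}+\dots+q_n}$. By the Cauchy–Binet formula the same holds for $SDT$. ∎

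The following proposition is the main step.

**Proposition 3.2.** *Let $\mathfrak A$ be admissible with $s$ elements. There is an $s$-linkage $F$ with vertex set $U_{\mathfrak A}$ such that*

1. *no other $s$-linkage has the monomial $\mu_F$;*
2. *$w_\ell$ divides $\mu_F$ only if $\ell\in\mathfrak A$ and $\ell-1\notin S_P$.*

*Proof.* We use induction on $s$, for all partitions at once. For $s=0$, where $P$ may be empty, the empty family is the only linkage. Let $s\ge1$ and put $b=\min\mathfrak A$.

**The outer path.** Write $[u,\ell]$ for the path $(u,\ell,1)\to\dots\to(u,\ell,n_\ell)$. Define a path $Z$ by

$$Z=\begin{cases}
[1,b]\xrightarrow{\beta_b}[1,b-1]\xrightarrow{\alpha_b}[2,b]\xrightarrow{\beta_b}\cdots\xrightarrow{\beta_b}[b-1,b-1]\xrightarrow{\alpha_b}[b,b]&\text{if }b-1\in S_P,\\[4pt]
[1,b]\xrightarrow{w_b}[2,b]\xrightarrow{w_b}\cdots\xrightarrow{w_b}[b,b]&\text{otherwise.}
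\end{cases}$$

It visits every vertex of level $b$ or $b-1$. From the table in Definition 2.1 we see that

$$\text{if a label occurs on }Z,\text{ then every edge of }\Gamma_P\text{ with that label lies on }Z.\tag{3.1}$$

Extend $Z$ to a path $C$ from $v_1$ to $v_1^*$. Before $Z$, the path $C$ descends by $\beta$-edges through the paths $[1,\ell]$ with $\ell>b$. After $Z$, it ascends by $\alpha$-edges through the paths $[\ell,\ell]$ with $\ell>b$.

**The inner paths.** Let $\Gamma'$ be the subgraph induced on the vertices of level greater than $b$ that are not on $C$. These are the $(u,\ell,k)$ with $\ell>b$ and $1<u<\ell$. Let $P'$ be the partition having $n_\ell$ parts equal to $\ell-2$ for each $\ell>\max(b,2)$. By the table, the map

$$(u,\ell,k)\mapsto(u-1,\ell-2,k)$$

is an isomorphism $\Gamma'\cong\Gamma_{P'}$ that lowers the index $\ell$ of each label by $2$. For $2\le j\le s$ it takes $v_j$ and $v_j^*$ to the $(j-1)$-st source and sink of $\Gamma_{P'}$.

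The set $\mathfrak A'=\{a-2: a\in\mathfrak A,\ a\ne b\}$ is admissible for $P'$, and $h_{\mathfrak A'}(\ell-2)=h_{\mathfrak A}(\ell)-1$ for $\ell>b$. So by (2.1), $U_{\mathfrak A}$ consists of the vertices of $C$ together with the copy of $U_{\mathfrak A'}$ in $\Gamma'$. Let $F'$ be the copy in $\Gamma'$ of the linkage that induction provides for $\mathfrak A'$. Then $F=\{C\}\cup F'$ is an $s$-linkage with vertex set $U_{\mathfrak A}$.

**Proof of (1).** Let $G$ be an $s$-linkage with $\mu_G=\mu_F$.

*Claim A. Some path of $G$ contains $Z$.*

The linkages $F$ and $G$ have equally many edges with each label. By (3.1), $G$ therefore contains every edge of $Z$. These edges lie on a single path of $G$, because its paths are disjoint.

This proves the claim unless $Z$ has no edges, that is, unless $Z$ is the single vertex $(1,1,1)$. In that case, if $p=1$, the vertex is a source. If $p>1$, then $C$ enters it by a $\beta$-edge that is the only edge with its label, so $G$ contains this edge too.

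*Claim B. That path is $C$.*

No $\alpha$-edge or $w$-edge ends at a vertex with $u=1$. Hence a vertex $(1,\ell,k)\ne v_1$ has exactly one incoming edge, and it is not a source. So, traced backwards from the first vertex of $Z$, the path must follow $C$ to $v_1$.

No $\beta$-edge or $w$-edge starts at a vertex with $u=\ell$. Hence a vertex $(\ell,\ell,k)\ne v_1^*$ has exactly one outgoing edge, and it is not a sink. So, from the last vertex of $Z$, the path must follow $C$ to $v_1^*$.

*Claim C. The other paths of $G$ form $F'$.*

These paths start at level $p$. They cannot meet level $b$, which lies entirely on $C$. No edge skips an element of $S_P$, so they stay above level $b$. As they avoid $C$, they lie in $\Gamma'$, where they form an $(s-1)$-linkage with monomial $\mu_{F'}$. By induction this linkage is $F'$. Hence $G=F$.

**Proof of (2).** The assertion holds for the edges of $C$ by construction. Suppose that $w_\ell$ labels an edge of $F'$. This edge joins two vertices with $1<u<\ell$, so $\ell\ge4$. By induction $\ell-2\in\mathfrak A'$ and $\ell-3\notin S_{P'}$. Thus $\ell\in\mathfrak A$ and $\ell-1>\max(b,2)$, and the definition of $P'$ gives $\ell-1\notin S_P$. ∎

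**Example 3.3.** Let $P=(5,4,3,3,2,1)$ and $\mathfrak A=\{2,4\}$. Then

$$\begin{aligned}
C&:\ [1,5]\to[1,4]\to[1,3]\to[1,2]\to[1,1]\to[2,2]\to[3,3]\to[4,4]\to[5,5],\\
F'&:\ [2,5]\to[2,4]\to[2,3]\to[3,4]\to[4,5].
\end{aligned}$$

The factor $\beta_2\alpha_2$ of $\mu_F$ forces $C$. Once $C$ is removed, the remaining factor $\beta_4e_{3,1}\alpha_4$ forces $F'$. Here $\mu_F$ has degree $15$ and comes from two disjoint paths. The corresponding monomial in [IK, Example 3.4] has degree $70$ and comes from seventeen overlapping paths.

**Theorem 3.4.** *Let $\mathsf k$ be an infinite field. There is an adequate matrix $A\in\mathcal U_B$ over $\mathsf k$ with $P_A\ge\lambda_U(\mathcal D_P)$. Consequently $Q(P)\ge\lambda_U(\mathcal D_P)$.*

*Proof.* For $1\le s\le r_P$, let $f_s$ be the coefficient of $x^{\,n-u_s}$ in $\Delta_s$, with $w_\ell$ set to $0$ for all $\ell\notin S_P''$. Choose $\mathfrak A$ as in Lemma 2.5, and then $F$ as in Proposition 3.2, so that $|F|=u_s$. By part (2) of the proposition, $\mu_F$ involves none of the labels set to $0$. By part (1) and Lemma 2.7, $\mu_F$ has coefficient $\pm1$ in $f_s$. So $f_s$ is a nonzero polynomial over $\mathsf k$.

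As $\mathsf k$ is infinite, we can give the remaining labels nonzero values in $\mathsf k$ at which $f_1\cdots f_{r_P}$ does not vanish. The resulting matrix $A$ is adequate, and it lies in $\mathcal U_B$ by Lemma 2.2.

Write $P_A=(q_1,q_2,\dots)$. For each $s$, a minor of $xI+A$ of size $n-s$ has a nonzero term of degree $n-u_s$. Lemma 3.1 now gives $q_1+\dots+q_s\ge u_s$. By (2.2) and (1.1),

$$Q(P)\ge P_A\ge\lambda_U(\mathcal D_P).\qquad∎$$

**Remark 3.5** (The field $\mathsf k$). The characteristic plays no role, because the coefficient of $\mu_F$ is $\pm1$. If the remaining labels are kept as indeterminates, the same proof gives $P_A\ge\lambda_U(\mathcal D_P)$ over the field of rational functions in them. This recovers [IK, Corollary 3.8], and it holds for finite $\mathsf k$ as well.

## References

[Bas1] R. Basili, *On the irreducibility of commuting varieties of nilpotent matrices*, J. Algebra 268 (2003), 58–80.

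[Bas2] R. Basili, *On the maximum nilpotent orbit which intersects the centralizer of a matrix*, arXiv:1710.03588.

[BIK] R. Basili, A. Iarrobino and L. Khatami, *Commuting nilpotent matrices and Artinian algebras*, J. Commut. Algebra 2 (2010), 295–325.

[BrFo] T. Britz and S. Fomin, *Finite posets and Ferrers shapes*, Adv. Math. 158 (2001), 86–127.

[Gans] E. R. Gansner, *Acyclic digraphs, Young tableaux and nilpotent matrices*, SIAM J. Algebraic Discrete Methods 2 (1981), 429–440.

[IK] A. Iarrobino and L. Khatami, *Bound on the Jordan type of a generic nilpotent matrix commuting with a given matrix*, arXiv:1204.4635.

[IKM] J. Irving, T. Košir and M. Mastnak, *A proof of the Box Conjecture for commuting pairs of matrices*, arXiv:2403.18574.

[Kha] L. Khatami, *The poset of the nilpotent commutator of a nilpotent matrix*, arXiv:1202.6089.

[Koš] T. Košir, *Jordan types for pairs of commuting nilpotent matrices: A survey*, arXiv:2606.02026.

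[Obl] P. Oblak, *The upper bound for the index of nilpotency for a matrix commuting with a given nilpotent matrix*, arXiv:math/0701561.

[Sa] M. Saks, *Some sequences associated with combinatorial structures*, Discrete Math. 59 (1986), 135–166.
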